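\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Universal transfer of the many-body invariant of a one-dimensional pump to an auxiliary chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-range coupling that makes an undriven chain of free fermions transport the same charge as any gapped one-dimensional Thouless pump. The induced charge is the many-body invariant of Niu, Thouless and Wu (NTW), also for strongly interacting, disordered and fractional pumps. We prove this for the real-time evolution of the infinite system, with an error smaller than any power of the coupling strength and without assuming a gap of the coupled Hamiltonian. The earlier transfer scheme detects the invariant of the covariance matrix instead. We show that the two invariants are independent. In fact, for every $n$ there are nontrivial pumps whose equal-time $n$-body correlations are all constant. Finally, a block-averaged coupling gives arbitrarily accurate quantization in a filled auxiliary band at finite temperature of the pump. This holds at all temperatures for free fermions and at low temperatures with interactions.
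\end{abstract}

\maketitle

\section{Introduction}

A gapped one-dimensional lattice system driven slowly around a closed loop transports an integer number of particles \cite{Thouless}. For free fermions this integer is the Chern number of the filled bands. With interactions or disorder it is the many-body invariant $\nu_s$ of Niu, Thouless and Wu (NTW) \cite{NTW,BBDF}.

Wawer, Li and Fleischhauer \cite{WLF} found that such a pump can induce quantized transport in a second, undriven chain. In their scheme the auxiliary fermions move in a fictitious Hamiltonian, the single-particle covariance matrix of the pump, and transport its Chern number $\nu_{\rm fict}$. For free fermions $\nu_{\rm fict}=\nu_s$. For interacting pumps they found agreement in examples and left the general relation open. Their derivation uses first-order perturbation theory for the many-body state, which is not uniform in the length of the chain. The scheme was later applied to one auxiliary particle coupled to a thermal Rice-Mele chain \cite{WUF}. Beyond mean field, quantization was seen there numerically after subtracting a background.

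Here we show that $\nu_s$ itself can always be transferred. Our main result is that one static finite-range coupling of strength $\eta$ gives
\begin{equation}
Q_a=\nu_s+O(\eta^\infty),\qquad Q_s=\nu_s+O(\eta^\infty)
\label{intro}
\end{equation}
for the charges transported in the auxiliary chain and in the pump. The coupling depends on the pump only through the ratio of hopping strength to gap and the maximal particle number per cell. We also settle the question left open in Ref.~\cite{WLF}: every pair of integers $(\nu_s,\nu_{\rm fict})$ occurs, and no equal-time correlations of fixed order determine $\nu_s$.

That single-particle invariants can fail in correlated systems is known for Green's functions \cite{Green}, and was recently shown for a Hubbard pump \cite{Streda}. The latter work also gives a local marker for $\nu_s$ in the form of a static susceptibility. We use instead a local version \cite{LSM} of Resta's polarization operator \cite{Resta}. Tasaki \cite{Tasaki} showed that its expectation value defines a winding number, and expected this number to be the pumped charge. We let this operator act as the complex mass of the auxiliary fermions, in the spirit of Goldstone and Wilczek \cite{GW}. The dynamics is treated with the dressing method of many-body adiabatic theorems \cite{BDF,Teufel}. Those theorems start from a gapped Hamiltonian, whereas at $\eta=0$ our auxiliary chain is completely degenerate. We therefore combine the method with degenerate perturbation theory, whose local static form is described in Ref.~\cite{BDL}.

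Section~\ref{s2} relates the pumped charge to a local observable. Section~\ref{s3} introduces the coupling and proves Eq.~\eqref{intro}. Section~\ref{s4} shows that few-body couplings cannot achieve the same, and Sec.~\ref{s5} treats finite temperatures. The standard locality estimates that we use are stated in the Appendix.

\section{Interacting chains: Equivalence of pumped charge and winding of a local twist}
\label{s2}

\subsection{Model and many-body invariant}

Consider an infinite chain of cells $j$. Each has a finite-dimensional Hilbert space and a particle number $n_j\in\{0,\dots,p\}$. This includes fermions, spins, and bosons with bounded occupation. We set $\hbar=1$, fix a unit of energy, and consider only number-conserving observables. After grouping sites, any finite-range pump has the form
\begin{equation}
H_s(u)=\sum_j h_j(u),\qquad \bigl\|[n_{j+1},[n_{j+1},h_j]]\bigr\|\le J ,
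\label{Hs}
\end{equation}
where $h_j$ acts on cells $j,j+1$ and conserves $n_j+n_{j+1}$. The $h_j$ are bounded and smooth in the rescaled time $u=t/\tau\in[0,1]$, uniformly in $j$, and $H_s(1)=H_s(0)$. Translational invariance is not required.

Let $\omega_u(A)$ denote ground-state expectation values, with $\omega_1=\omega_0$. By a gapped pump we mean that for all local $A$
\begin{align}
\omega_u\bigl(A^\dagger[H_s,A]\bigr)&\ge\Delta\bigl(\omega_u(A^\dagger A)-|\omega_u(A)|^2\bigr),
\label{gap}\\
\partial_u\omega_u(A)&=\omega_u\bigl(i[G(u),A]\bigr).
\label{flow}
\end{align}
Here $\Delta>0$, and $G(u)$ is a smooth \emph{extensive} operator, i.e.\ a sum of quasi-local terms as defined in the Appendix. Both conditions hold for limits of ground states of finite rings with a uniform gap \cite{Tasaki,BMNS}, with $G$ the quasi-adiabatic generator. We parametrize the loop such that $H_s$ is constant and $G=0$ outside $\frac14\le u\le\frac34$.

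An extensive operator $F$ drives the current
\begin{equation}
I_j[F]=i[F,N_{>j}],\qquad N_{>j}=\sum_{k>j}n_k ,
\end{equation}
through the bond $(j,j+1)$. Only terms that straddle the bond contribute, so $I_j[F]$ is quasi-local. The adiabatically pumped charge is
\begin{equation}
\nu_s=\int_0^1\!du\;\omega_u\bigl(I_j[G]\bigr).
\label{nus}
\end{equation}

\subsection{Local twist}

Let $f(x)=x$ on $[0,1]$, with $f=0$ to the left and $f=1$ to the right. Define
\begin{equation}
U_y=\exp\Bigl\{2\pi i\sum_j f\Bigl(\frac{j-y}{\ell}\Bigr)n_j\Bigr\},\quad z_y(u)=\omega_u(U_y).
\end{equation}
Since $e^{2\pi i n_j}=1$, the operator $U_y$ acts only on the window $y<j<y+\ell$.

We recall why $z_y\neq0$ \cite{LSM,Tasaki}. Let $d_j\in[0,1/\ell]$ be the increment of $f$ across bond $j$, so that $\sum_jd_j=1$. Insert a flux $\vartheta$ into the window,
\begin{equation}
H_s^\vartheta=\sum_j e^{-i\vartheta d_jn_{j+1}}\,h_j\,e^{i\vartheta d_jn_{j+1}} .
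\end{equation}
Then $H_s^{\vartheta+2\pi}=U_y^\dagger H_s^\vartheta U_y$, and Taylor's formula gives
\begin{equation}
\bigl\|H_s^{\vartheta+x}+H_s^{\vartheta-x}-2H_s^\vartheta\bigr\|\le x^2J/\ell .
\label{second}
\end{equation}
Adding Eq.~\eqref{gap} for $A=U_y$ and $A=U_y^\dagger$ yields
\begin{equation}
|z_y(u)|^2\ge1-\frac{\ell_0}{4\ell},\qquad \ell_0=\frac{8\pi^2J}{\Delta}.
\label{zbound}
\end{equation}
For $\ell>\ell_0$ we thus have $|z_y|^2>3/4$. By continuity, the winding number of $u\mapsto z_y(u)$ is then independent of $y$ and $\ell$.

\subsection{Winding number and transport}

We now show that
\begin{equation}
\operatorname{wind} z_y=\nu_s\qquad\text{for all }\ell>\ell_0 .
\label{wind}
\end{equation}
For later use we treat a more general situation. Let $\varphi_u$ be any path of states obeying Eq.~\eqref{flow} with an extensive generator $F(u)$. Assume that $\varphi_u$ has \emph{normal fluctuations}: a sum $A$ of $\ell$ uniformly quasi-local Hermitian terms, centered at consecutive cells, has variance $O(\ell)$. Gapped ground states have this property, because Eq.~\eqref{gap} bounds the variance by $\|[A,[H_s,A]]\|/2\Delta$.

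For integer $\ell$ we have $U_0=e^{2\pi iX}$ with $X=\ell^{-1}\sum_{j=0}^{\ell-1}N_{>j}$. Expand $U_0^\dagger FU_0-F$ to first order in $X$. A term of $F$ with radius $r$ leaves a remainder of at most $C(1+r)^4/\ell^2$ times its norm. There is no remainder unless the term meets the window, which happens at $O(\ell+r)$ positions. Hence
\begin{equation}
i[F,U_0]=2\pi i\,U_0\bar I+O(\ell^{-1}),\qquad \bar I=\frac1\ell\sum_{j=0}^{\ell-1}I_j[F].
\end{equation}
The variance of $\bar I$ is $O(1/\ell)$. By the Cauchy-Schwarz inequality, $\varphi(U_0\bar I)=\varphi(U_0)\varphi(\bar I)+O(\ell^{-1/2})$. Integration gives
\begin{equation}
\varphi_u(U_0)=\varphi_0(U_0)\,e^{2\pi i\int_0^u du'\,\varphi_{u'}(\bar I)}+O(\ell^{-1/2}).
\label{ode}
\end{equation}

For a closed path, $Q=\int_0^1du\,\varphi_u(I_j[F])$ is independent of $j$, since $\partial_u\varphi(n_j)=\varphi(I_{j-1}-I_j)$. If $|\varphi_0(U_0)|$ stays away from zero as $\ell\to\infty$, Eq.~\eqref{ode} shows that the winding number of $\varphi_u(U_0)$ converges to $Q$. A convergent sequence of integers is eventually constant, so
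\begin{equation}
Q=\operatorname{wind}\varphi_u(U_0)\quad\text{for all large }\ell .
\label{rule}
\end{equation}
For $\varphi=\omega$ the winding number does not depend on $\ell>\ell_0$, which proves Eq.~\eqref{wind}.

The same integer results from the original definition of NTW. Take a ring longer than $\ell+1$ on which $H_s^\vartheta(u)$ has a unique ground state $\Phi^\vartheta$ with gap $\Delta$ for all $\vartheta$ and $u$. For given $u$, let $\vartheta_*\in[0,2\pi]$ minimize the $2\pi$-periodic ground-state energy. Evaluating Eq.~\eqref{second} in $\Phi^{\vartheta_*}$ gives
\begin{equation}
1-|\langle\Phi^{\vartheta_*}|\Phi^{\vartheta_*+x}\rangle|^2\le\frac{x^2J}{\Delta\ell}<\frac12,\qquad |x|\le2\pi .
\end{equation}
All $\Phi^\vartheta$ with $0\le\vartheta\le2\pi$ thus make an angle below $\pi/4$ with one vector, and no two are orthogonal. So $\chi^\vartheta=\Phi^\vartheta\langle\Phi^\vartheta|\Phi^0\rangle$ never vanishes, can be chosen periodic in $u$, and obeys $\chi^{2\pi}=\langle U_y\rangle\,U_y^\dagger\chi^0$. The many-body Zak phase therefore equals $\arg\langle U_y\rangle$ plus a periodic function of $u$. If the ring states converge locally to $\omega_u$, uniformly in $u$, its winding number is $\nu_s$ for all long rings.

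\section{Topology transfer from an arbitrary gapped pump}
\label{s3}

\subsection{Model and main result}

The auxiliary chain consists of fermions $a_l$, with $K$ sites for each cell of the pump. For complex numbers $\zeta_l$ consider the Rice-Mele Hamiltonian \cite{RM}
\begin{align}
H_\RM[\zeta]=-\sum_l\Bigl[&(-1)^l\,\mathrm{Re}\,\zeta_l\;a_l^\dagger a_l\\
&+\frac{1+(-1)^l\,\mathrm{Im}\,\zeta_l}{2}\bigl(a_l^\dagger a_{l+1}+\mathrm{h.c.}\bigr)\Bigr].\nonumber
\end{align}
Our coupling is obtained by replacing $\zeta_l$ with a twist operator of the pump:
\begin{equation}
V_*=H_\RM\bigl[\zeta_l\to U_{l/K}\bigr],\qquad K=52p,\quad \ell>\ell_0 .
\label{V}
\end{equation}
Here $\ell$ is an integer, $\mathrm{Re}\,U=(U+U^\dagger)/2$ and $\mathrm{Im}\,U=(U-U^\dagger)/2i$. The operator $V_*$ is static, has finite range, and conserves the particle number of each chain.

Let $\E_u=\omega_u\otimes\mathrm{id}$ be the average over the pump alone. The mean-field Hamiltonian is $H_\mf(u)=\E_uV_*$. We denote its ground state by $\omega^a_u$ and set $\Omega_u=\omega_u\otimes\omega_u^a$. The system starts in the product state $\Omega_0$ and evolves under
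\begin{align}
H(u)&=H_s(u)+\eta V(u),\label{H}\\
V(u)&=(1-\lambda(u))\,H_\mf(0)+\lambda(u)\,V_* .\nonumber
\end{align}
The smooth switch $\lambda\in[0,1]$ vanishes near $u=0,1$ and equals one on $[\frac14,\frac34]$. Thus $H_\mf(0)$ serves only to connect and disconnect the chains, and only $H_s$ is driven during the pump cycle. Note that $\E_uV(u)=H_\mf(u)$ for all $u$.

Let $Q_s$ and $Q_a$ be the exact currents of the two species between any two adjacent cells, integrated over $0\le t\le\tau$. Our main result is the following.

\emph{For every gapped pump and all integers $q\ge1$, $m\ge2$ there is a constant $C$ such that}
\begin{equation}
|Q_a-\nu_s|+|Q_s-\nu_s|\le C\eta^{q}
\label{main}
\end{equation}
\emph{whenever $0<\eta\le1$ and $\eta^{-2}\le\tau\le\eta^{-m}$.}

\subsection{Mean-field pump}
\label{s3b}

We first show that $H_\mf(u)$ is gapped and that its pumped charge $\nu_\mf$ equals $\nu_s$.

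Its parameters are $\zeta_l=z_{l/K}$, with $3/4<|\zeta_l|^2\le1$. For integer $\ell$,
\[
\sum_j\Bigl|f\Bigl(\frac{j-y}{\ell}\Bigr)-f\Bigl(\frac{j-y'}{\ell}\Bigr)\Bigr|=|y-y'| .
\]
Hence $\|U_y-U_{y'}\|\le2\pi p|y-y'|$, and $|\zeta_{l+1}-\zeta_l|\le\delta=1/8$ in any state of the pump.

Write $v_l=(-1)^l\mathrm{Re}\,\zeta_l$ and $t_l=[1+(-1)^l\mathrm{Im}\,\zeta_l]/2\ge0$. The square of the single-particle matrix $\mathsf h$ has the entries
\begin{align*}
(\mathsf h^2)_{ll}&=v_l^2+t_l^2+t_{l-1}^2,\\
(\mathsf h^2)_{l,l+1}&=t_l(v_l+v_{l+1}),\qquad(\mathsf h^2)_{l,l+2}=t_lt_{l+1}.
\end{align*}
Since $|v_l+v_{l+1}|\le\delta$ and $|t_{l+2}-t_l|\le\delta$, diagonal dominance gives
\begin{align}
\mathsf h^2&\ge\inf_l\bigl[v_l^2+(t_l-t_{l-1})^2-2\delta(t_l+t_{l-1})\bigr]\nonumber\\
&\ge\inf_l|\zeta_l|^2-4\delta\ \ge\ \tfrac14 .
\label{mfgap}
\end{align}
In the second line we used $(t_l-t_{l-1})^2\ge(\mathrm{Im}\,\zeta_l)^2-\delta$ and $t_l+t_{l-1}\le1+\delta/2$.

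The state $\omega_u^a$ fills the negative-energy subspace of $\mathsf h$. By Eq.~\eqref{mfgap} its projector $\mathsf P$ and all $u$-derivatives of $\mathsf P$ decay exponentially. So $\omega^a_u$ is a gapped pump, and its generator $G^a$ is the second quantization of $i[\partial_u\mathsf P,\mathsf P]$ \cite{Kato}.

To find $\nu_\mf$, deform the parameters to $\zeta_l=z_{\sigma l/K}$ with $\sigma\in[0,1]$. Equation \eqref{mfgap} holds for all $\sigma$. By Eq.~\eqref{wind}, $\nu_\mf$ is then the winding number of an auxiliary twist on a window that can be chosen independently of $\sigma$. The matrices $\mathsf h$ and $\mathsf P$ are strongly continuous in $(\sigma,u)$. The expectation value of this twist is therefore continuous, and $\nu_\mf$ does not depend on $\sigma$.

At $\sigma=0$ the chain is homogeneous, with $\zeta=z_0(u)$. By Eq.~\eqref{wind} this loop can be deformed into $e^{2\pi i\nu_su}$ without closing the gap. That is the standard Rice-Mele cycle, traversed $\nu_s$ times. At $\zeta=1,i,-1,-i$ a particle is centered on site $2l$, bond $(2l,2l+1)$, site $2l+1$ and bond $(2l+1,2l+2)$, so each turn moves one particle to the right. Hence
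\begin{equation}
\nu_\mf=\nu_s .
\label{numf}
\end{equation}

\subsection{Fluctuations to all orders}

The fluctuation term $\eta(V-H_\mf)$ is of the same order as the mean-field gap, and it acts for a time $\tau\gg1/\eta$. We now show that it nevertheless leaves the transport unchanged to all orders. This does not depend on the special form \eqref{V}.

\emph{Let $V(u)$ be any smooth finite-range coupling that conserves both particle numbers. Suppose that $H_\mf(u)=\E_uV(u)$ is a free-fermion Hamiltonian with a uniform single-particle gap around zero energy, and that $V(u)=H_\mf(0)$ near $u=0,1$. Then, for $q$, $\eta$ and $\tau$ as in Eq.~\eqref{main},}
\begin{equation}
|Q_a-\nu_\mf|+|Q_s-\nu_s|\le C\eta^{q},
\label{general}
\end{equation}
\emph{and local expectation values stay within $O(\eta)$ of those in $\Omega_u$.}

Equations \eqref{numf} and \eqref{general} together prove Eq.~\eqref{main}. Equation \eqref{general} also applies to the short-range coupling of Ref.~\cite{WLF} whenever its mean-field Hamiltonian is gapped.

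\subsubsection{Dressed states}

We say that an extensive operator $F$ \emph{preserves} a state $\Omega$ if $\Omega([F,A])=0$ for all quasi-local $A$. For $x\in\{s,\mf\}$ the Appendix constructs linear maps $\mathcal I_x$ on smooth extensive operators such that
\begin{equation}
\langle F\rangle_x=F+i[H_x,\mathcal I_xF]
\label{filter}
\end{equation}
has two properties.

(a) If $F$ acts only on the auxiliary chain, then so does $\mathcal I_\mf F$, and $\langle F\rangle_\mf$ preserves $\omega^a$.

(b) If $\E F$ preserves $\omega^a$, then $\langle F\rangle_s$ preserves $\Omega$.

We look for approximate solutions of the Schr\"odinger equation of the form
\begin{equation}
\varphi_u(A)=\Omega_u\bigl(e^{-iS}Ae^{iS}\bigr),\quad S=\sum_{k=1}^N\eta^k(A_k+B_k).
\label{dress}
\end{equation}
The $A_k(u)$ and $B_k(u)$ are extensive, and $B_k$ acts only on the auxiliary chain. Write $1/\tau=\kappa\eta^2$ with $0<\kappa\le1$, and define
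\begin{equation}
D=e^{-iS}He^{iS}+\kappa\eta^2\bigl(Y-G-G^a\bigr),
\end{equation}
where $Y=\int_0^1d\sigma\,e^{-i\sigma S}(\partial_uS)e^{i\sigma S}$. Differentiating Eq.~\eqref{dress} gives
\begin{equation}
\frac1\tau\partial_u\varphi(A)=\varphi\bigl(i[H,A]\bigr)-\Omega\bigl(i[D,e^{-iS}Ae^{iS}]\bigr).
\label{defect}
\end{equation}
We expand $D=\sum_k\eta^kD_k$ at fixed $\kappa$ and choose $S$ such that $D_0,\dots,D_N$ preserve $\Omega$.

The term $D_0=H_s$ does so already. Since $[H_s,B_k]=0$, the higher terms have the form
\begin{equation}
D_k=F_k+i[H_s,A_k],
\end{equation}
where $F_k$ involves only generators of order below $k$. We always take $A_k=\mathcal I_sF_k$, so that $D_k=\langle F_k\rangle_s$. By (b) it remains to ensure that $\E F_k$ preserves $\omega^a$.

For $k=1$ this holds because $F_1=V$ and $\E V=H_\mf$. For $k\ge2$ we use $B_{k-1}$, which has not entered $D_0,\dots,D_{k-1}$. Its derivative contributes to $D$ only from order $k+1$ on. Expanding $e^{-iS}He^{iS}=H+i[H,S]-\frac12[[H,S],S]+\dots$, we find
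\begin{equation}
F_k=F_k^0+i[V,B_{k-1}]-\tfrac12\bigl[[H_s,A_1],B_{k-1}\bigr],
\end{equation}
where $F_k^0$ is already known. Stationarity of $\omega$ gives $\E[H_s,A_1]=0$, and hence
\begin{equation}
\E F_k=\E F_k^0+i[H_\mf,B_{k-1}].
\end{equation}
The choice $B_{k-1}=\mathcal I_\mf\,\E F_k^0$ turns this into $\langle\E F_k^0\rangle_\mf$, which preserves $\omega^a$ by (a). This closes the recursion, and we set $B_N=0$.

Every step yields smooth extensive operators that are polynomial in $\kappa$. Near $u=0,1$ we have $G=G^a=0$, and $V$ acts only on the auxiliary chain, so that $\mathcal I_sV=0$. By induction $S=0$ there, and $\varphi_0=\varphi_1=\Omega_0$.

The Taylor remainder of $D$ is extensive and of order $\eta^{N+1}$. Writing it as $e^{-iS}Re^{iS}$, Eq.~\eqref{defect} becomes the exact equation
\begin{equation}
\partial_u\varphi(A)=\tau\,\varphi\bigl(i[H-R,A]\bigr),\qquad R=O(\eta^{N+1}).
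\label{exact}
\end{equation}

\subsubsection{Transport in the dressed states}

Replace $S$ by $\sigma S$ in Eq.~\eqref{dress}, with $0\le\sigma\le1$. This deforms the closed loop $\Omega_u$ into the closed loop $\varphi_u$. All states involved have normal fluctuations. Indeed, $\Omega_u$ is a gapped ground state of $H_s+H_\mf$, and the dressing preserves quasi-locality.

Let $U$ be a twist operator of either chain on a window of length $\ell'$. By Eq.~\eqref{zbound}, $|\Omega_u(U)|\to1$ as $\ell'\to\infty$. The path in $\sigma$ has the extensive generator $-S$. By Eq.~\eqref{ode}, the modulus of the expectation value of $U$ changes along it only by $O(\ell'^{-1/2})$, uniformly in $u$.

For large $\ell'$ the expectation value therefore never vanishes, and $\varphi_u(U)$ winds as often as $\Omega_u(U)$. Applying Eq.~\eqref{rule} to both loops gives
\begin{equation}
\tau\int_0^1\!du\;\varphi_u\bigl(I_j[H-R]\bigr)=
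\begin{cases}\nu_s&\text{(pump)},\\ \nu_\mf&\text{(auxiliary chain)},\end{cases}
\label{integer}
\end{equation}
where $I_j$ is the current of the respective species. Equation \eqref{integer} has no error term.

\subsubsection{Comparison with the exact evolution}

Let $\gamma_{t,t'}(A)$ be the Heisenberg evolution of a local operator under $H$ between the times $t'$ and $t$. By Eq.~\eqref{exact},
\begin{equation}
\langle A\rangle_t-\varphi_{t/\tau}(A)=\int_0^t\!dt'\,\varphi_{t'/\tau}\bigl(i[R,\gamma_{t,t'}(A)]\bigr).
\label{duhamel}
\end{equation}
The light cone of $A$ covers $O(\tau)$ cells. By the Lieb-Robinson bound the commutator is $O(\eta^{N+1}\tau)$, and the integral is $O(\eta^{N+1}\tau^2)$.

Now take $A=I_j[H]$ and integrate over $t$. Since $I_j[R]=O(\eta^{N+1})$, the charges $Q_s$ and $Q_a$ differ from the integers \eqref{integer} by $O(\eta^{N+1}\tau^3)$. The choice $N=q+3m$ gives Eq.~\eqref{general}. The claim about local expectation values follows from Eq.~\eqref{duhamel} and $S=O(\eta)$. This completes the proof.

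\subsection{Disorder, degeneracies and fractional transport}

We have used neither translational invariance nor a commensurate filling. Equation \eqref{main} therefore holds for every disorder realization that leaves the pump gapped. The fine auxiliary lattice served only to make $\zeta_l$ vary slowly. If $\omega_u$ is translationally invariant, two auxiliary sites per cell with $\zeta_l\to U_{\lfloor l/2\rfloor}$ suffice.

Next suppose that the pump has $d$ ground states that break translational symmetry and are permuted cyclically by one period of the drive. The extended superlattice Bose-Hubbard model studied in Ref.~\cite{WLF} is of this type. Condition \eqref{gap} involves only local excitations. It holds for each of the $d$ states if they lie below a uniform gap, and if their splitting and the matrix elements of local operators between them vanish in the thermodynamic limit.

The loop of states then closes after $d$ periods, and Eq.~\eqref{main} applies to this longer loop. Both chains transport $\nu_s/d$ particles per period on average. The coupling \eqref{V} is unchanged and does not depend on $d$.

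\section{Limits of topology transfer by few-body couplings}
\label{s4}

The twist is a many-body operator, whereas the coupling of Ref.~\cite{WLF} is bilinear in the fermions of the pump. We now show that this difference matters. By $n$-body correlations we mean the equal-time expectation values of all products $c^\dagger_{a_1}\cdots c^\dagger_{a_k}c_{b_k}\cdots c_{b_1}$ with $k\le n$, at arbitrary positions.

\emph{For every $n\ge1$, $0<\varepsilon<1/2$ and all integers $\nu,\nu'$ there is a translationally invariant gapped pump of fermions with}
\begin{equation}
\nu_s=\nu,\qquad\nu_{\rm fict}=\nu' .
\label{indep}
\end{equation}
\emph{Its covariance matrix is within $\varepsilon$ of a projector in operator norm, and its $n$-body correlations do not depend on $\nu$.}

A coupling built from at most $n$-body operators of the pump has the same mean-field Hamiltonian for all $\nu$. If it satisfies the conditions of Eq.~\eqref{general}, it induces the same integer transport for all $\nu$. No such coupling of fixed order is universal.

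\subsection{A pump with constant charge moments}

We work in the occupation basis after a Jordan-Wigner transformation. Give each cell a left and a right register of $n+1$ orbitals. Let $\ket{x}$ be the register state with the first $x$ orbitals filled. Let $\mathcal B$ be the cardinal spline obtained by convolving $n+1$ indicator functions of $[0,1]$ \cite{Schoenberg}. For $0\le r\le1$ place on each bond the normalized state
\begin{equation}
\ket{b_r}=\sum_{x=1}^{n+1}\sqrt{\mathcal B(x-r)}\;\ket{n+1-x}_{R,j}\ket{x}_{L,j+1}.
\end{equation}
The Hamiltonian $\sum_j(1-\ket{b_r}\bra{b_r})$ conserves particle number and has gap one.

The cycle has three stages, each started and stopped smoothly.

(1) Increase $r=\sin^2\phi$ from 0 to 1. The outer amplitudes are $\cos^n\phi/\sqrt{n!}$ and $\sin^n\phi/\sqrt{n!}$. The others are square roots of strictly positive polynomials, so the path is smooth in $\phi$.

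(2) Rotate state and Hamiltonian by a path of number-conserving unitaries within each cell. The path ends at a unitary with $\ket{x}_L\ket{y}_R\mapsto\ket{x-1}_L\ket{y+1}_R$ for $x\ge1$, $y\le n$. This restores the initial state.

(3) Interpolate the Hamiltonian linearly to its initial form. The state is constant, and Eq.~\eqref{gap} persists because it is linear in the Hamiltonian.

The Fourier transform of $\mathcal B$ has zeros of order $n+1$ at all nonzero multiples of $2\pi$. By Poisson summation,
\begin{equation}
\sum_x(x-r)^k\,\mathcal B(x-r)=\int dy\,y^k\mathcal B(y),\qquad k\le n .
\label{moments}
\end{equation}
For $k=1$ this says that the mean of $x$ grows by one in stage (1). No charge crosses a bond in the other stages, so $\nu_s=1$.

In stage (1) the cell charges are $n_j=n+1+(x_{j-1}-r)-(x_j-r)$ with independent $x_j$. By Eq.~\eqref{moments}, all their joint moments of degree at most $n$ are independent of $r$. Stages (2) and (3) do not change their distribution. These moments are thus constant throughout the cycle.

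\subsection{Hiding the remaining correlations}

We now enlarge each cell so that $n$-body operators detect only its charge. The new cell has $M_1\ge2n+2$ charge orbitals and $(n+1)^2$ qudits. Each qudit is one fermion in $M_2$ orbitals. The qudits carry Shor's code \cite{Shor}, with code words
\begin{equation}
\ket{C_a}=\Bigl(M_2^{-1/2}\sum_{y=1}^{M_2}e^{2\pi iay/M_2}\ket{y}^{\otimes(n+1)}\Bigr)^{\otimes(n+1)} .
\end{equation}
An operator $O$ on at most $n$ qudits misses one whole block, and at least one qudit in every block. Therefore
\begin{equation}
\bra{C_a}O\ket{C_b}=c(O)\,\delta_{ab}.
\label{code}
\end{equation}

Map an occupation state $\ket{e}$ of the old cell, with $N_e$ particles, to
\begin{equation}
W\ket{e}=\binom{M_1}{N_e}^{-1/2}\sum_{|\Lambda|=N_e}\ket{\Lambda}\ket{C_{a(e,\Lambda)}} .
\end{equation}
Here $\Lambda$ is the set of filled charge orbitals, and $M_2$ is so large that all labels $a(e,\Lambda)$ can be chosen distinct. Add the missing orbitals to the old cell, and pin them by on-site potentials to an occupation state with $(n+1)^2$ particles. Then $W$ extends to a number-conserving unitary on the cell. Conjugating the pump with it changes neither the gap nor $\nu_s$.

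Consider the factor $O_j$ that an $n$-body monomial has in cell $j$. The operator $W^\dagger O_jW$ vanishes unless $O_j$ conserves the particle number of every qudit, in which case it touches at most $n$ qudits. By Eq.~\eqref{code} only terms diagonal in $e$ and $\Lambda$ survive. On the charge orbitals $O_j$ must then be a product of $k$ distinct occupation numbers. Its average over $\Lambda$ is
\begin{equation}
\frac{N_e(N_e-1)\cdots(N_e-k+1)}{M_1(M_1-1)\cdots(M_1-k+1)} .
\end{equation}
All surviving factors are even, so no Jordan-Wigner strings remain. Every $n$-body correlation is thus the expectation value of a polynomial of degree at most $n$ in the $n_j$, and is constant in time. The covariance matrix is diagonal, with entries $(n+1)/M_1$ and $1/M_2$. Both can be made smaller than $\varepsilon$.

To obtain Eq.~\eqref{indep}, stack three decoupled chains. The first is the one just constructed, run through $\nu-\nu'$ cycles. The second is a static particle-hole conjugate copy, which makes the filling equal to the number of nearly full bands. The third is a Rice-Mele chain run through $\nu'$ cycles. The total pumped charge is $\nu$, while only the third chain contributes to $\nu_{\rm fict}$ or to any time dependence of $n$-body correlations.

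\section{Topology transfer at finite temperature}
\label{s5}

\subsection{Block-averaged coupling}

Now let a translationally invariant gapped pump start in a Gibbs state of $H_s(0)$ with temperature $T$ and chemical potential $\mu$. There is no bath during the cycle. Let $z(u)$ be the expectation value of $U_0$ at time $u\tau$ in the isolated pump, and define the closed loop
\begin{equation}
\zeta(u)=z(0)+\lambda(u)\bigl[z(u)-z(0)\bigr].
\end{equation}

Reference \cite{WUF} suggests several copies of the pump as a way to suppress back-action. We use different parts of a single chain. Attach two auxiliary sites to each block of $M$ cells, let $Z_l$ be the average of $U_j$ over block $\lfloor l/2\rfloor$, and take
\begin{equation}
V(u)=H_\RM\bigl[\zeta_l\to z(0)+\lambda(u)(Z_l-z(0))\bigr].
\end{equation}
The auxiliary chain starts with the lower band of $H_\RM[z(0)]$ filled.

\emph{If $\zeta$ avoids the origin and winds $\nu_s$ times, then for every $q$, $\eta\ge1/\tau$ and $M>\ell$}
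\begin{equation}
|Q_a-\nu_s|\le C\eta^{-q}+C'(\eta)\,\frac{\ln M}{\sqrt M}.
\label{thermal}
\end{equation}
Here $C$ is independent of $\eta$ and $M$, and $C'$ is independent of $M$. Both may depend on $T$, $\tau$ and $\ell$. Choosing first $\eta$ and then $M$ large makes the error arbitrarily small. The coupling energy per cell of the pump, of order $\eta/M$, is then small as well.

To prove Eq.~\eqref{thermal}, compare with the product state $\rho_t$ evolving under $H_s+\eta H_\RM[\zeta]$. The single-particle energies of the homogeneous chain $H_\RM[\zeta]$ have modulus at least $|\zeta|$. After rescaling time, Eq.~\eqref{general} applies to this chain alone, with small parameter $1/(\eta\tau)$. It therefore transports $\nu_s+O(\eta^{-q})$ particles.

The difference of the two Hamiltonians is $\sum_l\delta H_l$, where $\delta H_l$ is linear in $Z_l-z$ and its adjoint. One-dimensional Gibbs states have exponentially decaying correlations \cite{Araki}. By the Lieb-Robinson bound these remain summable up to time $\tau$. Hence $\rho_t(\delta H_l^2)=O(\eta^2/M)$.

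As in Eq.~\eqref{duhamel}, the error in an auxiliary current $A$ is the time integral of $\sum_l\rho_{t'}(i[\delta H_l,\gamma_{t,t'}(A)])$. By the Cauchy-Schwarz inequality each term is $O(M^{-1/2})$. Now regard each block as one site. The couplings between blocks are bounded independently of $M$, and on-site terms do not enter the Lieb-Robinson bound. So the terms also decay exponentially with the distance of $l$ from $A$, uniformly in $M$. Using the first estimate for $O(\ln M)$ terms and the second for the rest gives Eq.~\eqref{thermal}.

It remains to verify the condition on $\zeta$.

\subsection{Free fermions at any temperature}

Assume that the Bloch bands do not touch each other, that $\mu$ lies in a gap at $u=0$, and that $\omega_u$ fills the bands below it. We show that for every $T<\infty$ the condition holds if first $\ell$ and then $\tau$ is chosen large. This is a local counterpart of the winding of the ensemble geometric phase \cite{Bardyn}.

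As $\tau\to\infty$, the one-particle density matrix converges uniformly to the closed loop $\mathsf m(u)$ in which each Bloch state keeps its initial occupation \cite{Kato}. Thus $\zeta$ converges uniformly to
\begin{equation}
\det\bigl[1+\mathsf m\,(e^{i\theta}-1)\bigr],\qquad\theta_j=2\pi f(j/\ell).
\label{det}
\end{equation}
Interpolate $\mathsf m$ linearly to the ground-state projector. Along the way $\mathsf b=2\mathsf m-1$ satisfies $\mathsf b^2\ge b_0^2$ for some $0<b_0(T)\le1$. Its blocks $\mathsf b_{j-k}$ between cells obey $\sum_r|r|\,\|\mathsf b_r\|\le b_1<\infty$.

Let $\mathsf c=\cos(\theta/2)$ and $\mathsf s=\sin(\theta/2)$. The matrix in Eq.~\eqref{det} equals $(\mathsf c+i\mathsf{bs})e^{i\theta/2}$, and
\begin{align}
(\mathsf c+i\mathsf{bs})^\dagger(\mathsf c+i\mathsf{bs})&=\mathsf c^2+\mathsf s\mathsf b^2\mathsf s+i(\mathsf{cbs}-\mathsf{sbc})\nonumber\\
&\ge b_0^2-\pi b_1/\ell .
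\end{align}
Here we used that $\mathsf{cbs}-\mathsf{sbc}$ has the blocks $\mathsf b_{j-k}\sin[(\theta_k-\theta_j)/2]$. For $\ell>\max(\ell_0,\pi b_1/b_0^2)$ the determinant thus never vanishes during the interpolation. Its winding number is that of the ground state, which is $\nu_s$ by Eq.~\eqref{wind}.

\subsection{Interacting pumps at low temperature}

Assume that the Gibbs state converges to $\omega_0$ as $T\to0$. This holds if $\omega_0$ is the only ground state at the given $\mu$. Fix $\ell>\ell_0$.

Apply the last statement below Eq.~\eqref{general} with $\eta=\tau^{-1/2}$ and a $V$ that does not act on the pump. It gives a $\tau$ for which $|z(u)-z_0(u)|<1/4$ at $T=0$, for all $u$. At this $\tau$ the Heisenberg operators $U_0(t)$ form a norm-compact set. So $z(u)$ converges uniformly as $T\to0$, and $|z(u)-z_0(u)|<1/2$ below some $T_0>0$. The same bound holds for $\zeta$, because $z_0(u)=z_0(0)$ wherever $\lambda\ne1$. Since $|z_0|>\sqrt3/2$, the loop $\zeta$ avoids the origin and winds $\nu_s$ times for all $T<T_0$.

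\section{Summary and conclusion}

Coupling a Rice-Mele chain to local twist operators transfers the NTW invariant of any gapped one-dimensional pump. A range of order $J/\Delta$ is sufficient, and the induced transport is quantized to all orders in the coupling. The invariant of the covariance matrix can differ from the NTW invariant by any integer, even when that matrix is almost a projector. With block averaging, a filled auxiliary band also detects the invariant of a thermal pump, with no background to subtract.

Some questions remain. The counterexamples of Sec.~\ref{s4} use large cells and many-body interactions, so few-body couplings may still suffice for restricted classes of models. The finite-temperature result needs a cold auxiliary chain, and with interactions it is limited to $T<T_0$. We have also not addressed how the coupling \eqref{V} is best realized in an experiment.

\section*{Appendix}

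An operator is \emph{quasi-local} around cell $j$ if it is a sum $\sum_rA_r$ of number-conserving terms supported within distance $r$ of $j$, with $\|A_r\|\le C_q(1+r)^{-q}$ for all $q$. An \emph{extensive} operator is a formal sum $F=\sum_jF_j$ of Hermitian operators that are quasi-local around $j$, with constants independent of $j$. It is smooth if the same holds for all $u$-derivatives, and $O(\epsilon)$ if all $C_q$ are $O(\epsilon)$. Extensive operators are identified if they have the same commutators with quasi-local ones.

The Jordan-Wigner transformation maps number-conserving fermion operators on an interval to spin operators on that interval. We can therefore use the following standard results for spin chains \cite{LR,BMNS,BDF,KS}.

(i) If $F,F'$ are extensive and $A$ is quasi-local, then $i[F,F']$ is extensive and $[F,A]$ is quasi-local.

(ii) For extensive $S$, the map $A\mapsto e^{-iS}Ae^{iS}$ is a well-defined automorphism. It preserves quasi-locality and extensivity with uniform bounds, and depends smoothly on parameters.

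(iii) For a bounded finite-range Hamiltonian and operators $A,B$ on intervals at distance $r$, the Lieb-Robinson bound
\[
\|[\gamma_{t,t'}(A),B]\|\le C\|A\|\|B\|e^{v|t-t'|-r}
\]
holds. Its constants do not depend on the on-site terms.

(iv) For a smooth finite-range $H(u)$, the integral of $e^{iHt}Fe^{-iHt}$ against a bounded, rapidly decaying function of $t$ is smooth and extensive if $F$ is.

The average $\E_u$ increases neither supports nor norms. It preserves smoothness, because Eq.~\eqref{flow} gives $\partial_u\E F=\E(\partial_uF+i[G,F])$.

To construct the maps in Eq.~\eqref{filter}, choose a real, even Schwartz function $w$ with $\int w=1$. Let its Fourier transform vanish at all frequencies whose modulus exceeds half the smaller of the gaps of $H_s$ and $H_\mf$. Set
\begin{align*}
\langle F\rangle_x&=\int\!dt\,w(t)\,e^{iH_xt}Fe^{-iH_xt},\\
\mathcal I_xF&=\int\!dt\,w(t)\int_0^t\!dt'\,e^{iH_xt'}Fe^{-iH_xt'} .
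\end{align*}
Both are extensive by (iv), and they satisfy Eq.~\eqref{filter}. Since $w$ is even, $\mathcal I_sF=0$ if $F$ acts only on the auxiliary chain.

Represent $\omega$ by a vector $\Phi$ in the Hilbert space generated from it by number-conserving operators. By Eq.~\eqref{gap}, $H_s$ acts there with the simple eigenvalue zero and no other spectrum below $\Delta$. For any auxiliary vector $\psi$ the time integral therefore projects onto $\Phi$:
\[
\langle F_j\rangle_s\,\Phi\otimes\psi=\Phi\otimes(\E F_j)\psi .
\]
Using this identity and its adjoint, and summing over $j$, we obtain
\[
\Omega\bigl([\langle F\rangle_s,A]\bigr)=\omega^a\bigl([\E F,\E A]\bigr).
\]
This proves property (b). The same argument for $H_\mf$ shows that the vector representing $\omega^a$ is an eigenvector of every $\langle F_j\rangle_\mf$, which proves (a).

\end{document}
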